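\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\XPH}{\operatorname{XPH}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rel}{\operatorname{rel}}

\title{A short proof that the signed boundary determines the extended persistence of a height function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turner, Robins and Morgan showed that the extended persistence of a height function on a compact $n$-manifold in $\R^n$ can be read from its boundary: one keeps those intervals of the boundary that are born at critical points of the appropriate sign. We give a short proof. An arc outside the shape splits the Mayer--Vietoris sequence, so the module of the shape is a direct summand of the module of its boundary. The local homology at a single point then decides whether an interval lies in that summand. The same argument covers all homology degrees and both smooth and piecewise-linear shapes. It needs no handle attachment theory for manifolds with boundary, no counting of Betti numbers and no matching theorem.
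\end{abstract}

\section{Introduction}

One way to compare shapes in Euclidean space is to scan them in every direction and compare the persistent homology of the resulting height functions \cite{TMB}. The Extended Persistent Homology Transform of Turner, Robins and Morgan \cite{TRM} does this with extended persistence \cite{CEH}, which keeps distances finite when the shapes have different Betti numbers.

Their transform is practical because it can be computed on the boundary alone. Let $A\subset\R^n$ be a compact $n$-manifold with boundary $X$, and suppose the height function is Morse. Call a critical point on $X$ positive if the height increases on entering $A$ there, and negative otherwise. The main theorem of \cite{TRM}, their Theorem 4.18, says that the intervals of $A$ are exactly those intervals of $X$ that are born either at a positive critical point during the upward sweep, or at a negative one during the downward sweep.\footnote{Statement numbers refer to the arXiv version of August 2022. We have not compared them with the journal version.}

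This paper derives the theorem from two observations. Firstly, the map from the extended persistence module of $X$ to that of $A$ has a section. An interval of $X$ therefore belongs to $A$ precisely when the class that starts it is also new in $A$. Secondly, a class is new precisely when it cannot be moved off the critical point at its height, and this can be tested in one chart.

\subsection{Outline of paper}

Section~\ref{sec:extended} fixes notation and gives the test for a class to be new. In Section~\ref{sec:background} we recall the Morse condition and state the textbook facts that we use. Section~\ref{sec:local} contains the local calculation, and Section~\ref{sec:main} constructs the section and proves the result, Theorem~\ref{thm:main}. Our statement corrects an index in \cite{TRM} and makes the necessary hypothesis $n\geq 2$ explicit; see Remarks~\ref{rem:index} and~\ref{rem:one}. No result of \cite{TRM} is used.

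\subsection{Relation to earlier proofs}

Edelsbrunner and Kerber \cite{EK} used Alexander duality and Mayer--Vietoris sequences to relate the persistence diagram of a hypersurface to those of its two sides. The rule that selects one side by signs is due to \cite{TRM}. The proof there applies the Morse theory of manifolds with boundary, smooth \cite{Braess,JR} and piecewise-linear (PL) \cite{GKR}, to both the shape and its complement. It compares Betti numbers to sort the births and deaths, and then pairs them using the induced matchings of Bauer and Lesnick \cite{BL}, with a separate argument in degree zero. Jiang, Robins and Turner \cite{JRT} have since treated radial distance functions by methods that they describe as similar.

We take from \cite{EK,TRM} the idea of applying Mayer--Vietoris to the shape and its complement. In positive degrees, the splitting is already visible in the pointwise isomorphisms of \cite{TRM}. Our arc, which handles all degrees at once, is close in spirit to the hypothesis in \cite{EK} that the minimum and maximum lie in one component of the complement. Retractions are used to split extended persistence in \cite{BBF}. Testing a critical point by local homology is the classical method of critical groups \cite{Chang}, and Lemma~\ref{lem:local} is a form of the known behaviour of boundary critical points \cite{Braess,JR,GKR}, proved here directly. Our contribution is to combine these ideas so that only the first class of each interval has to be examined. Deaths never enter the argument, and the complement need not carry a Morse function.

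\section{Extended persistence modules}\label{sec:extended}

\subsection{Persistence modules and new classes}

Homology is singular homology with coefficients in a fixed field $\F$. The parameter set $\Theta$ consists of the symbols $(t,\ord)$, $t\in\R$, ordered by increasing $t$, followed by the symbols $(t,\rel)$, ordered by decreasing $t$. A \emph{persistence module} is a functor $\theta\mapsto V_\theta$ from $\Theta$ to vector spaces. For an interval $I\subset\Theta$, the module $\I_I$ is $\F$ on $I$ and zero elsewhere, with identity maps within $I$. Since $\Theta$ is order-isomorphic to a subset of $\R$, the following applies.

\begin{theorem}[\cite{CB}]\label{thm:decomposition}
If every $V_\theta$ is finite dimensional, then the module is a direct sum of modules $\I_I$, and the multiset of intervals is unique.
\end{theorem}

We call $\alpha\in V_\theta$ \emph{new} if it is not the image of a class at an earlier parameter. For example, a non-zero element at parameter $b$ of a direct summand $\I_{[b,d)}$ is new.

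\subsection{Extended persistence}

Fix a unit vector $v\in\R^n$ and let $h(x)=x\cdot v$. For compact $Y\subset\R^n$, write $Y_t$, $Y_{<t}$, $Y^t$ and $Y^{>t}$ for the subsets on which $h\leq t$, $h<t$, $h\geq t$ and $h>t$. The \emph{extended persistence module} $\XPH_k(Y)$ has the vector space $H_k(Y_t)$ at $(t,\ord)$ and $H_k(Y,Y^t)$ at $(t,\rel)$, with maps induced by inclusion. An inclusion $Y\subset Y'$ induces a morphism $\XPH_k(Y)\to\XPH_k(Y')$.

The long exact sequences of a pair and of a triple contain the segments
\begin{gather}
H_k(Y_{<t})\longrightarrow H_k(Y_t)\xrightarrow{\ \mu\ }H_k(Y_t,Y_{<t}),\label{eq:ord}\\
H_k(Y,Y^{>t})\longrightarrow H_k(Y,Y^t)\xrightarrow{\ \mu\ }H_{k-1}(Y^t,Y^{>t}).\label{eq:rel}
\end{gather}
Both are natural in $Y$.

\begin{lemma}\label{lem:new}
A class $\alpha$ of $\XPH_k(Y)$ is new if and only if $\mu(\alpha)\neq0$.
\end{lemma}

\begin{proof}
By compactness, a chain in $Y_{<t}$ lies in some $Y_s$ with $s<t$, and a chain in $Y^{>t}$ lies in some $Y^s$ with $s>t$. So in each sequence the image of the first map, which is $\ker\mu$, consists of exactly the classes coming from earlier parameters.
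\end{proof}

\section{Critical points on the boundary and extended persistence}\label{sec:morse}

Throughout this section $n\geq2$, and $A\subset\R^n$ is a compact smooth or PL $n$-manifold with boundary $X$.

\subsection{Background: smooth and PL Morse functions}\label{sec:background}

A height function has no critical points in the interior of $A$, so the Morse condition of \cite[Definitions 4.6--4.9]{TRM} concerns only points of $X$. Put $m=2$ in the smooth case and $m=1$ in the PL case.

\begin{definition}
Consider charts of $A$ centred at a point $p\in X$, with coordinates $(y,z)\in[0,\infty)\times\R^{n-1}$, so that $X$ is given by $y=0$. The point $p$ is \emph{regular} if $h=h(p)+z_{n-1}$ in some such chart. It is \emph{critical of index $(\lambda,\eta)$}, where $\eta=\pm1$, if in some such chart
$$h=h(p)+\eta y+q(z),\qquad q(z)=-\sum_{i\leq\lambda}|z_i|^m+\sum_{i>\lambda}|z_i|^m.$$
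We write $\Crit(\lambda,\eta)$ for the set of these points. The function $h$ is \emph{Morse} on $A$ if every point of $X$ is regular or critical, and the critical points are finite in number and have distinct heights.
\end{definition}

Assume from now on that $h$ is Morse. Then so is $-h$, and index $(\lambda,\eta)$ for $h$ is index $(n-1-\lambda,-\eta)$ for $-h$.

The charts describe the sublevel sets completely. Fix $t$, and let $P$ be the set of critical points of height $t$, which has at most one element.

\begin{itemize}
\item[(a)] For $Y=X$ or $Y=A$, the set $Y_t\setminus P$ is a topological manifold with boundary, and its points of height $t$ are boundary points. Indeed, near such a point $Y_t$ is a half-space or the quadrant $\{y\geq0,\ z_{n-1}\leq0\}$, and a quadrant is homeomorphic to a half-space.
\item[(b)] Near a point of $P$ of index $(\lambda,\eta)$, the sets $X_t$ and $A_t$ are
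$$Q=\{y=0,\ q(z)\leq0\}\qquad\text{and}\qquad Q_\eta=\{y\geq0,\ \eta y+q(z)\leq0\}.$$
\end{itemize}

The sets in (b) are preserved by the scalings $(y,z)\mapsto(s^my,sz)$, $0\leq s\leq 1$. Hence $X_t$ and $A_t$ are locally contractible, and so are $X^t$ and $A^t$.

We quote two standard facts. The first is that a compact locally contractible subset of $\R^n$ is a neighbourhood retract with finite dimensional homology \cite[Theorem A.7, Corollary A.8]{Hatcher}, and that an inclusion of one such set in another is a cofibration \cite[Chapter IV]{Hu}. Thus compact sets $Z,Z'\subset\R^n$ form an excisive couple whenever $Z$ and $Z\cap Z'$ are locally contractible. This is the condition needed for the absolute and relative Mayer--Vietoris sequences \cite[\S4.6]{Spanier}.

The second fact is already built into the statement of the theorem in \cite{TRM}: the intervals of $\XPH_k(X)$ have the form $[b,d)$. This holds because $X_{t+\epsilon}$ deformation retracts to $X_t$, and $X^{t-\epsilon}$ to $X^t$, for small $\epsilon>0$. See \cite[\S3]{Milnor} for a smooth closed manifold; in the PL case these sets are regular neighbourhoods.

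\subsection{Local homology of sublevel sets}\label{sec:local}

We begin with a weak form of the collar theorem \cite{Brown}, whose proof we include.

\begin{lemma}\label{lem:collar}
If $N$ is a topological manifold with boundary and $\Int N\subset N'\subset N$, then $H_*(N,N')=0$.
\end{lemma}

\begin{proof}
Take a chart onto a half-space $\{x_1\geq0\}$ and a compactly supported continuous function $\beta\geq0$ on it. Extend the homotopy $x\mapsto x+s\beta(x)e_1$, $0\leq s\leq1$, by the identity. It either fixes a point or moves it into $\Int N$, so it preserves $N'$. A relative cycle meets $\partial N$ in a compact set, which is covered by finitely many sets of the form $\{\beta>0\}$. Applying the corresponding homotopies in turn carries the cycle into $\Int N\subset N'$.
\end{proof}

\begin{lemma}\label{lem:local}
The group $H_k(X_t,X_{<t})$ vanishes unless $t$ is the height of a critical point of index $(k,\eta)$ for some $\eta$. In that case the map
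$$H_k(X_t,X_{<t})\to H_k(A_t,A_{<t})$$
is injective if $\eta=+1$ and zero if $\eta=-1$.
\end{lemma}

\begin{proof}
Let $Y$ be $X$ or $A$. By (a) and Lemma~\ref{lem:collar} we have $H_*(Y_t\setminus P,Y_{<t})=0$, so inclusion induces an isomorphism
$$H_*(Y_t,Y_{<t})\cong H_*(Y_t,Y_t\setminus P).$$
This is zero if $P$ is empty. Otherwise, by excision, it is the local homology at the origin of the corresponding set in (b).

A non-zero point of $Q$ has $(z_1,\dots,z_\lambda)\neq0$. Shrinking the other coordinates therefore deformation retracts $(Q,Q\setminus0)$ onto $(\R^\lambda,\R^\lambda\setminus0)$, whose homology vanishes outside degree $\lambda$.

In $Q_{+1}=\{0\leq y\leq-q(z)\}$, the condition $z=0$ forces $y=0$. Hence $(y,z)\mapsto(0,z)$ retracts $(Q_{+1},Q_{+1}\setminus0)$ onto $(Q,Q\setminus0)$, which gives injectivity.

Finally, $Q_{-1}=\{y\geq\max(0,q(z))\}$ is the region above the graph of a continuous function. It is homeomorphic to a half-space with the origin on its boundary, so its local homology there is zero.
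\end{proof}

\subsection{Recovering the extended persistence of a manifold from its boundary}\label{sec:main}

\begin{proposition}\label{prop:split}
For every $k$, the morphism $\pi:\XPH_k(X)\to\XPH_k(A)$ induced by inclusion has a section.
\end{proposition}

\begin{proof}
Let $D$ be a closed ball containing $A$ in its interior, and let $B=D\setminus\Int A$. Then $A\cup B=D$ and $A\cap B=X$. Write $i_A$ and $i_B$ for the morphisms induced by the inclusions of $A$ and $B$ in $D$.

As $n\geq2$, there is a half great circle $\ell\subset\partial D$ joining the lowest point of $D$ to the highest. The sets $\ell_t$ and $D_t$ are both empty or both contractible, and the same is true of $\ell^t$ and $D^t$. So $\XPH_k(\ell)\to\XPH_k(D)$ is an isomorphism. It factors through $\XPH_k(B)$, and hence $i_B$ has a section $\sigma$ in every degree.

The connecting maps of the Mayer--Vietoris sequences therefore vanish at every parameter, leaving an exact sequence of persistence modules
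\begin{equation}\label{eq:MV}
0\to\XPH_k(X)\to\XPH_k(A)\oplus\XPH_k(B)\xrightarrow{\ i_A-i_B\ }\XPH_k(D)\to0.
\end{equation}
This identifies $\XPH_k(X)$ with the pairs $(a,a')$ satisfying $i_Aa=i_Ba'$, and $\pi$ with the first projection. The morphism $a\mapsto(a,\sigma i_Aa)$ is a section.
\end{proof}

The morphism $\sigma$ also splits \eqref{eq:MV}, which gives \cite[Theorem 4.17]{TRM} in all degrees:
$$\XPH_k(X)\oplus\XPH_k(D)\cong\XPH_k(A)\oplus\XPH_k(B).$$
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $A\subset\R^n$ be a compact smooth or PL $n$-manifold with boundary $X$, and let the height function $h$ be Morse on $A$. For $k\geq0$ write
$$\XPH_k(X)\cong\bigoplus_{[b,d)\in S}\I_{[b,d)}.$$
Let $J\subset S$ consist of the intervals for which either $b=(h(p),\ord)$ with $p\in\Crit(k,+1)$, or $b=(h(p),\rel)$ with $p\in\Crit(n-k,-1)$. Then
$$\XPH_k(A)\cong\bigoplus_{[b,d)\in J}\I_{[b,d)}.$$
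\end{theorem}

\begin{proof}
By Proposition~\ref{prop:split}, $\XPH_k(X)=\mathcal{A}\oplus\ker\pi$, where $\pi$ maps $\mathcal{A}$ isomorphically onto $\XPH_k(A)$. Decompose both summands into intervals. By Theorem~\ref{thm:decomposition} these intervals together make up $S$.

Take one of them, $[b,d)$, and a non-zero class $\alpha$ in its summand at parameter $b$. This class is new. Its image $\pi\alpha$ is new if the interval belongs to $\mathcal{A}$, and zero if it belongs to $\ker\pi$. By Lemma~\ref{lem:new} and the naturality of $\mu$, we conclude that $\mu(\alpha)\neq0$, and that the interval belongs to $\mathcal{A}$ exactly when the inclusion $X\subset A$ sends $\mu(\alpha)$ to a non-zero class.

If $b=(t,\ord)$, then $\mu(\alpha)\in H_k(X_t,X_{<t})$. By Lemma~\ref{lem:local}, there is a critical point of height $t$ and index $(k,\eta)$, and the image of $\mu(\alpha)$ is non-zero exactly when $\eta=+1$.

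If $b=(t,\rel)$, then $\mu(\alpha)\in H_{k-1}(X^t,X^{>t})$. By the same lemma applied to $-h$, its image is non-zero exactly when the critical point of height $t$ has index $(k-1,+1)$ for $-h$, that is, index $(n-k,-1)$ for $h$.

Thus the intervals of $\mathcal{A}$ are exactly those in $J$.
\end{proof}

\begin{remark}\label{rem:index}
In \cite[Theorem 4.18]{TRM} the relative condition is printed with index $(n-k-1,-1)$. The shift of degree in \eqref{eq:rel} shows that it must be $(n-k,-1)$. For example, let $A\subset\R^2$ be a thickened letter U, with its shorter arm reaching height $t_1$ and the bottom of its inner edge at height $t_0$. Then $\XPH_1(A)$ has the interval $[(t_1,\rel),(t_0,\rel))$. It is born at a local maximum of the boundary curve, which has index $(1,-1)$ and not $(0,-1)$. The rule in terms of signs, which is what the algorithm of \cite{TRM} uses, is unaffected.
\end{remark}

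\begin{remark}\label{rem:one}
The hypothesis $n\geq2$ cannot be removed. For $A=[0,1]\subset\R$ and $h(x)=x$, the only interval of $A$ is $[(0,\ord),(1,\rel))$, while those of $X$ are $[(0,\ord),(0,\rel))$ and $[(1,\ord),(1,\rel))$.
\end{remark}

\section{Future directions}

The two halves of the proof have different ranges of validity. Proposition~\ref{prop:split} uses the Morse condition only for local contractibility, so it holds for any compact polyhedron in $\R^n$, $n\geq 2$, and its frontier, in every direction. To extend the selection rule to such shapes one would need a replacement for Lemma~\ref{lem:local}.

Conversely, that lemma uses only charts, and holds for any Morse function without interior critical points. For radial functions, an interval of the shape need not be an interval of the boundary \cite{JRT}. It would be interesting to characterise the functions for which $\pi$ has a section.

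\end{document}
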